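\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{defn}[proposition]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LR}{L({\mathbb R})}
\newcommand{\Col}{{\rm Col}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\begin{center}
{\Large \bf Given one Woodin cardinal, absoluteness of $\LR$}

\medskip
{\Large \bf for stationary preserving forcing implies determinacy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that if there is a Woodin cardinal and the theory of $\LR$ cannot be changed by stationary preserving forcing, then ${\sf AD}$ holds in $\LR$. Absoluteness for proper forcing already suffices. The main step needs no large cardinal: absoluteness for proper forcing implies that every set which is Suslin and co-Suslin in $\LR$ is universally Baire.
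\end{abstract}

\section{Introduction.}

We say that $\LR$ is {\em absolute} for a class of posets if
$$\LR^V \models \varphi(x) \ \Longleftrightarrow \ \LR^{V[G]} \models \varphi(x)$$
for all formulae $\varphi$, all reals $x \in V$, and all $G$ which are generic for a poset in the class. Steel and Woodin proved that absoluteness for all set forcings implies ${\sf AD}$ in $\LR$ (cf.~\cite{St}, \cite{rem}). Their argument collapses $\omega_1$, and one would like to know what remains of it if $\omega_1$ has to be preserved.

Schindler conjectured that absoluteness for reasonable forcing still implies ${\sf AD}$ in $\LR$ (\cite[Question 1]{K}). Here a poset is {\em reasonable} if $[\alpha]^\omega \cap V$ stays stationary for all $\alpha$ (cf.~\cite{FM}). His paper \cite{BMM} on Bounded Martin's Maximum ends with the corresponding problem for stationary preserving forcing. The coding method of these papers reaches one strong cardinal. For proper forcing, he showed in \cite{rem} that absoluteness is equiconsistent with a remarkable cardinal, and so does not even give $0^\#$.

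We shall prove that a single Woodin cardinal closes the gap to determinacy for all three classes.

\begin{thm}\label{main}
Suppose that there is a Woodin cardinal. If $\LR$ is absolute for stationary preserving forcing, or for reasonable forcing, then ${\sf AD}$ holds in $\LR$. In fact, absoluteness for proper forcing suffices.
\end{thm}

By a theorem of Woodin, the conclusion has the consistency strength of infinitely many Woodin cardinals. The hypotheses hold if there is a proper class of Woodin cardinals. Theorem \ref{main} also shows that, once there is a Woodin cardinal, ${\sf AD}^{\LR}$ is a necessary condition for the embedding theorem of Neeman and Zapletal \cite{NZ}.

The Woodin cardinal cannot be dropped for proper forcing, by \cite{rem}. We have not been able to drop it for the other two classes, so the conjecture of \cite{K} is proved here only under this additional hypothesis. It is used solely to pass from universal Baireness to determinacy. The rest of the argument is the following theorem of ${\sf ZFC}$.

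\begin{thm}\label{ub}
{\rm (a)} If $\LR$ is absolute for proper forcing, then every set of reals which is Suslin and co-Suslin in $\LR$ is universally Baire.

{\rm (b)} If $\LR$ is absolute for reasonable forcing, then every set of reals which is Suslin in $\LR$ is universally Baire.

{\rm (c)} If $\LR$ is absolute for stationary preserving forcing, then there is a stationary $S \subset \omega_1$ such that the conclusion of {\rm (b)} holds after shooting a club through $S$ with countable conditions.
\end{thm}

The conclusion of (b) does not follow from the hypothesis of (a), because it implies that every set has a sharp (cf.~\cite{FMW}).

The heart of the matter is Lemma \ref{key}. As in \cite{K}, \cite{rem}, and \cite{BMM}, we try to code the reals of an extension into a single real, level by level along $\omega_1$. In those papers the limit levels are passed by reshaping, with the help of the fine structure of $L$ or $K$. We show that {\em any} definable set which is missing from a countable hull can be used instead. For this we add a Cohen real, collapse, and specialize a tree. That sequence of forcings goes back to Mitchell \cite{Mi} and Baumgartner \cite{Ba}, and it is used by Viale and Wei{\ss} \cite{VW} to produce guessing models. Our full hulls generalize the remarkably condensing hulls of \cite{rem}. Extending definable objects from countable sets to all sets, as a step towards determinacy, is a theme of Woodin's core model induction (cf.~\cite{SZ}), but no core model will appear below.

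\section{The proof.}

Reals are elements of $\omega^\omega$. A set $B$ of reals is {\em Suslin in} $\LR$ if $B=p[T]$ for a tree $T \in \LR$ on $\omega \times \kappa$, for some ordinal $\kappa$. It is {\em universally Baire} if for arbitrarily large cardinals $\theta$ there are trees $R$, $U$ such that $B=p[R]$ and $\Col(\omega,\theta)$ forces that $p[R]$ and $p[U]$ are complements.

We quote three theorems.

\medskip
\noindent $\bullet$ \ (Shelah \cite{Sh}) Under ${\sf CH}$ there is a c.c.c.\ extension in which every set of reals that is ordinal definable from a real has the Baire property.

\smallskip
\noindent $\bullet$ \ (Neeman \cite[\S 6]{Ne}) If there is a Woodin cardinal, then every universally Baire set is determined.

\smallskip
\noindent $\bullet$ \ (Kechris and Woodin \cite{KW}) If every Suslin set is determined in $\LR$, then ${\sf AD}$ holds in $\LR$.

\medskip
\noindent The proof of the last theorem needs its hypothesis only for sets which are both Suslin and co-Suslin. We use this sharper form only for the final sentence of Theorem \ref{main}.

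\bigskip
{\sc Proof} of Theorem \ref{main} from Theorem \ref{ub}. In the stationary preserving case let $W$ be the extension from Theorem \ref{ub} (c), and in the other cases let $W=V$. Then $W$ has the same reals as $V$. It still has a Woodin cardinal, as it is obtained by a forcing of size at most $2^{\aleph_0}$. By Neeman's theorem in $W$, every set which is Suslin in $\LR$ is determined; in the proper case this holds for the sets which are also co-Suslin. Winning strategies are reals and hence belong to $\LR$. Now apply the theorem of Kechris and Woodin. \hfill $\square$ (Theorem \ref{main})

\bigskip
Given an infinite cardinal $\theta$, we write $H = H_{(2^\theta)^+}$ and $\chi = (2^{|H|})^+$, and we fix a wellordering $\lhd$ of $H$.

\begin{defn}
A {\em hull} is a countable $X \prec H_\chi$ with $\theta, \lhd \in X$. We let $\pi_X \colon M_X \rightarrow X$ be the inverse of the transitive collapse, and we set $b_X = \pi_X^{-1}(H)$ and $w_X = \pi_X^{-1}(\lhd)$.

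A hull $X$ is {\em full} if $M_X$ contains every subset of $b_X$ which is ordinal definable from $w_X$ in $\LR$.
\end{defn}

Since $w_X$ wellorders $b_X$, the set $b_X$ and each of its elements is ordinal definable from $w_X$.

Let ${\cal S}$ be a stationary set of hulls. A poset ${\mathbb P}$ is ${\cal S}$-{\em proper} if for all large regular $\Theta$ and all countable $Y \prec H_\Theta$ with ${\mathbb P}, {\cal S} \in Y$ and $Y \cap H_\chi \in {\cal S}$, every condition in $Y$ has a $(Y,{\mathbb P})$-generic extension. Such a poset is reasonable. It is proper if ${\cal S}$ contains a club. It is stationary preserving if ${\cal S}$ is {\em projective stationary} (cf.~\cite{FJ}), that is, if $\{ X \in {\cal S} \colon X \cap \omega_1 \in S \}$ is stationary for every stationary $S \subset \omega_1$.

\begin{lemma}\label{key}
Let ${\cal S}$ be a stationary set of hulls, none of which is full. There is an ${\cal S}$-proper poset ${\mathbb P}$ such that if $\LR$ is absolute for ${\mathbb P}$, then ${\mathbb P}$ forces that the reals can be wellordered in $\LR$.
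\end{lemma}

We postpone the proof and first derive Theorem \ref{ub}.

\begin{cor}\label{full}
Suppose that $\LR$ is absolute for proper forcing. Then every set of reals in $\LR$ has the Baire property. Moreover, for every $\theta$:

{\rm (a)} The full hulls form a stationary set.

{\rm (b)} If $\LR$ is absolute for reasonable forcing, then the full hulls contain a club.

{\rm (c)} If $\LR$ is absolute for stationary preserving forcing, then there are a stationary $S \subset \omega_1$ and a club ${\cal C}$ of hulls such that every $X \in {\cal C}$ with $X \cap \omega_1 \in S$ is full.
\end{cor}

{\sc Proof.} The poset $\Col(\omega_1,2^{\aleph_0})$ followed by Shelah's forcing is proper. So the sentence ``every set of reals has the Baire property'' holds in $\LR^V$. It then holds in the $\LR$ of every extension by a poset in the given class, and no such $\LR$ has a wellordering of the reals.

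Let ${\cal S}$ be the set of hulls which are not full. If ${\cal S}$ is stationary, then the poset from Lemma \ref{key} cannot belong to the given class. Hence ${\cal S}$ contains no club in case (a), is nonstationary in case (b), and is not projective stationary in case (c). \hfill $\square$ (Corollary \ref{full})

\bigskip
The next lemma says that a full hull has a tree which accounts for all generic elements of a given Suslin set.

\begin{lemma}\label{tree}
Suppose that every set of reals in $\LR$ has the Baire property. Let $B=p[T]$, where the tree $T$ is ordinal definable in $\LR$ from the real $z$. Let $X$ be a full hull with $z,B \in X$. Then there is a tree $R \in X$ on $\omega \times H$ such that $p[R] \subset B$ and
$$B \cap M_X[g] \subset p[\pi_X^{-1}(R)]$$
for every $g \in V$ which is $\Col(\omega,\pi_X^{-1}(\theta))$-generic over $M_X$.
\end{lemma}

{\sc Proof.} Drop the subscript $X$, and let ${\mathbb D} = \Col(\omega,\pi^{-1}(\theta))$. The model $b$ contains all subsets of ${\mathbb D}$ in $M$, so being generic over $b$ is the same as being generic over $M$. Every real in a ${\mathbb D}$-generic extension of $M$ has a name in $b$.

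Call $(\tau,p) \in b$ {\em positive} if $\tau$ is a ${\mathbb D}$-name for a real, $p \in {\mathbb D}$, and $\tau^g \in B$ for some $b$-generic $g$ containing $p$. Given a positive pair and a surjection $e \colon \omega \rightarrow b$, consider the sequences $(q_n,\alpha_n \colon n<\omega)$ such that

\medskip
\noindent $\bullet$ \ $p \geq q_0 \geq q_1 \geq \cdots$ are conditions in ${\mathbb D}$,

\noindent $\bullet$ \ $q_n \in e(n)$ whenever $e(n)$ is an open dense subset of ${\mathbb D}$, and

\noindent $\bullet$ \ $q_n$ decides $\tau \res (n+1)$ to be some $u$ with $(u,(\alpha_0,\dots,\alpha_n)) \in T$.

\medskip
\noindent These are the branches of a tree on a set which is wellordered by means of $w$ and the order of the ordinals. There is a branch because $(\tau,p)$ is positive. Let $f_{e,\tau,p}$ be the sequence $(\alpha_n \colon n<\omega)$ given by the leftmost branch.

For $r \in b^{<\omega}$, set $\rho(\tau,p,n,r) = \alpha$ if $f_{e,\tau,p}(n) = \alpha$ for comeager many $e \in b^\omega$ extending $r$. This defines a partial function $\rho$ from $b$ to the ordinals. In $\LR$ all sets have the Baire property, so by the Kuratowski--Ulam theorem wellordered unions of meager sets are meager there. Hence for fixed $\tau$, $p$, $n$, the value $\rho(\tau,p,n,r)$ is defined for a dense set of $r$. It follows that ${\rm ran}(f_{e,\tau,p}) \subset {\rm ran}(\rho)$ for comeager many $e$.

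Let ${\bar R}$ consist of the pairs $(u,(i_0,\dots,i_{k-1}))$ such that each $i_j$ is in ${\rm dom}(\rho)$ and $(u,(\rho(i_0),\dots,\rho(i_{k-1}))) \in T$. Then $p[{\bar R}] \subset B$, and by the previous paragraph:
\begin{equation}\label{pos}
\mbox{if $(\tau,p)$ is positive, then $\tau^h \in p[{\bar R}]$ for some $b$-generic $h \ni p$.}
\end{equation}
The tree ${\bar R}$ is a subset of $b$, and it is ordinal definable in $\LR$ from $w$, as $z \in b$. By fullness, ${\bar R} \in M$. Let $R = \pi({\bar R})$.

If $p[R] \not\subset B$, then by elementarity $X$ contains a branch $(x,f)$ of $R$ with $x \notin B$. But then $(x,\pi^{-1} \circ f)$ is a branch of ${\bar R}$, which is impossible. So $p[R] \subset B$.

Finally, let $g$ be generic and $\tau^g \in B$, where $\tau \in b$ is a name for a real. For every $p \in g$ the pair $(\tau,p)$ is positive. By (\ref{pos}) and the absoluteness of wellfoundedness, $p$ does not force over $M$ that $\tau \notin p[{\bar R}]$. Therefore $\tau^g \in p[{\bar R}]$. \hfill $\square$ (Lemma \ref{tree})

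\bigskip
{\sc Proof} of Theorem \ref{ub} from Lemma \ref{key}. Every tree in $\LR$ is ordinal definable there from a real.

(a) Let $B$ and its complement be projections of trees which are ordinal definable in $\LR$ from $z$. Fix $\theta$, and use Corollary \ref{full} to pick a full hull $X$ with $z,B \in X$. Apply Lemma \ref{tree} to $B$ and to its complement, obtaining $R, U \in X$. In every $\Col(\omega,\pi_X^{-1}(\theta))$-generic extension of $M_X$ the projections of $\pi_X^{-1}(R)$ and $\pi_X^{-1}(U)$ cover the reals. By elementarity, $\Col(\omega,\theta)$ forces that $p[R] \cup p[U]$ contains all reals. In $V$ we have $p[R] \subset B$ and $p[U] \cap B = \emptyset$. By absoluteness, the projections are disjoint in every extension, and $p[R]=B$ in $V$.

(b), (c) In case (b), let $S=C=\omega_1$ and $W=V$. In case (c), there is only a set of stationary subsets of $\omega_1$, so one $S$ satisfies Corollary \ref{full} (c) for arbitrarily large $\theta$. Let $W=V[C]$, where $C \subset S$ is a generic club. Then $W$ has no new countable subsets of $V$.

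Let $B=p[T]$ with $T$ ordinal definable in $\LR$ from $z$. Fix $\theta \geq 2^{\aleph_0}$ and a club ${\cal C} \in V$ of hulls such that every $X \in {\cal C}$ with $X \cap \omega_1 \in S$ is full. Below, $H$ and $H_\chi$ are those of $V$. Let $R^* \in H_\chi$ be the disjoint sum of all trees $R \in V$ on $\omega \times H$ with $p[R] \subset B$. Then $p[R^*] \subset B$, in $V$ and in $W$.

In $W$ there is an algebra ${\mathfrak A}$ on $H_\chi$, with countably many functions, such that each countable subalgebra $X$ belongs to ${\cal C}$, contains $z$, $B$, and $R^*$, and has $X \cap \omega_1 \in C$. Every such $X$ is full. Following \cite{FMW}, let $U \in W$ be the tree of attempts to build a real $x$, an enumeration $(y_n \colon n<\omega)$ of a subalgebra $X$ of ${\mathfrak A}$, and a decreasing sequence $(q_n \colon n<\omega)$ in $\Col(\omega,\theta) \cap X$, such that

\medskip
\noindent $\bullet$ \ $y_0=\tau$ is a name for a real, and $q_0$ forces over $V$ that $\tau \notin p[R^*]$,

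\noindent $\bullet$ \ $q_n \in y_n$ whenever $y_n$ is an open dense subset of $\Col(\omega,\theta)$, and

\noindent $\bullet$ \ $q_n$ forces that $\tau \res n = x \res n$.

\medskip
Consider a branch of $U$ in $W$. The conditions $\pi_X^{-1}(q_n)$ generate an $M_X$-generic $g \in V$, with $x \in M_X[g]$ and $x \notin p[\pi_X^{-1}(R^*)]$. The tree which Lemma \ref{tree} provides for $X$ is one of the summands of $R^*$. Hence $x \notin B$. This shows that $p[U] \cap B = \emptyset$ in $W$, so $p[U]$ and $p[R^*]$ are disjoint in all extensions of $W$.

Now let $g$ be $\Col(\omega,\theta)$-generic over $W$. The poset leading from $V$ to $W$ has size at most $\theta$, so $W[g]=V[g']$ for some $g'$ which is $\Col(\omega,\theta)$-generic over $V$. Let $x \in W[g]$ be a real outside $p[R^*]$. Write $x=\tau^{g'}$ with $\tau \in H$. The subalgebra generated by $\Col(\omega,\theta) \cup \{\tau\}$ is countable in $W[g]$. An enumeration of it and a suitable sequence from $g'$ give a branch of $U$ along $x$.

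Thus $p[R^*]$ and $p[U]$ are complements in $W[g]$. They are then complements in $W$ as well, and so $B=p[R^*]$ there. \hfill $\square$ (Theorem \ref{ub})

\bigskip
{\sc Proof} of Lemma \ref{key}. Throughout, $H$, $H_\chi$, and ${\cal S}$ are those of $V$. Let $\Phi(M,w)$ denote the least subset of the field of $w$ which is ordinal definable from $w$ and is not in $M$, if there is one. Here ``ordinal definable'' and ``least'' refer to $\LR$ and its canonical wellordering of the sets which are ordinal definable from $w$. So $\Phi$ is defined in $\LR$ without parameters. For $X \in {\cal S}$ let
$$t_X = \pi_X[\Phi(M_X,w_X)],$$
as computed in $V$. Then $t_X \in V$, $t_X \subset X \cap H$, and
\begin{equation}\label{new}
t_X \not= A \cap X \mbox{ for all } A \in {\cal P}(H) \cap X.
\end{equation}

The poset ${\mathbb P}$ will be an iteration of four steps. The first is Cohen forcing ${\mathbb C}$. The second is the poset ${\mathbb Q} \in V^{\mathbb C}$ of all continuous $\subset$-increasing sequences $(X_\xi \colon \xi \leq \alpha)$ of members of ${\cal S}$, with $\alpha<\omega_1$, ordered by end-extension. The other two will be c.c.c.

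\bigskip
{\bf Claim 1.} Let $Y \prec H_\Theta$ be countable, with ${\cal S} \in Y$ and $X = Y \cap H_\chi \in {\cal S}$. Let ${\dot q}_n \in Y$, $n<\omega$, be ${\mathbb C}$-names which are forced to form a decreasing sequence in ${\mathbb Q}$. Suppose that for every name ${\dot D} \in Y$ for an open dense subset of ${\mathbb Q}$, some ${\dot q}_n$ is forced to be in ${\dot D}$. Then it is forced that the sequence has a lower bound whose last entry is $X$.

\bigskip
{\sc Proof.} Let $c$ be Cohen generic. We have $Y[c] \cap V = Y$, so all entries of the conditions $q_n$ are subsets of $X$. Any condition can be lengthened so as to cover a given element of $H_\chi$. Hence $\bigcup_n q_n$ has limit length, and the union of its entries is $X$. Appending $X$ gives a condition. \hfill $\square$ (Claim 1)

\bigskip
Sequences as in Claim 1 exist below every name in $Y$ for a condition, and their lower bounds are $(Y[c],{\mathbb Q})$-generic. Therefore ${\mathbb C} * {\mathbb Q}$ is ${\cal S}$-proper, and ${\mathbb Q}$ is $\omega$-distributive. Let $c * g$ be generic. Then $g$ yields a continuous chain $(X_\nu \colon \nu<\omega_1)$ of members of ${\cal S}$ whose union is $H_\chi$. In particular, $H_\chi$ has size $\aleph_1$ and ${\sf CH}$ holds in $V[c][g]$.

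The purpose of the Cohen real is the following claim, which is proved by Mitchell's argument from \cite{Mi}.

\bigskip
{\bf Claim 2.} Let $A \in V[c][g]$ be a subset of $H$ such that $A \cap X_\nu \in V$ for all $\nu<\omega_1$. Then $A \in V$.

\bigskip
{\sc Proof.} Suppose that $(s^*,{\dot q}_0)$ forces ${\dot A}$ to be a counterexample. Let $s \leq s^*$, and let ${\dot q}$ be forced to extend ${\dot q}_0$. As ${\dot A}$ is forced not to be in $V$, there are $a \in H$ and two extensions $(s_0,{\dot r}_0)$, $(s_1,{\dot r}_1)$ of $(s,{\dot q})$ which decide ``$a \in {\dot A}$'' in opposite ways. We may take $s_0$ and $s_1$ to be incompatible. Let ${\dot q}'$ be equal to ${\dot r}_i$ below $s_i$, and to ${\dot q}$ elsewhere. Then ${\dot q}'$ is forced to extend ${\dot q}$, and $(s_0,{\dot q}')$ and $(s_1,{\dot q}')$ decide ``$a \in {\dot A}$'' in opposite ways. We say that ${\dot q}'$ {\em splits $s$ at $a$}.

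Pick $Y$ and $X$ as in Claim 1 with ${\dot A}, {\dot q}_0 \in Y$. As ${\mathbb C}$ is countable, we can choose the sequence $({\dot q}_n \colon n<\omega)$ of Claim 1 so that each $s \leq s^*$ is split by some ${\dot q}_n$ at some $a \in X$. Let ${\dot q}$ name the lower bound. Then $(s^*,{\dot q})$ forces that $X$ is on the generic chain, so some extension $(s,{\dot r})$ of it decides the set ${\dot A} \cap X$. If $s_0$, $s_1$, and $a \in X$ witness the splitting of $s$, then $(s_0,{\dot r})$ and $(s_1,{\dot r})$ disagree about ``$a \in {\dot A}$.'' This is a contradiction. \hfill $\square$ (Claim 2)

\bigskip
Work in $V[c][g]$, and write $a_\nu = X_\nu \cap H$. Let ${\cal T}$ be the set of all pairs $(\nu,t)$ such that

\medskip
\noindent $\bullet$ \ $\nu<\omega_1$, $t \in V$, and $t \subset a_\nu$, and

\noindent $\bullet$ \ $t \not= A \cap a_\nu$ for all $A \subset H$ with $A \in \bigcup_{\xi<\nu} X_\xi$.

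\medskip
\noindent Put $(\xi,u) < (\nu,t)$ if $\xi<\nu$ and $u = t \cap a_\xi$. This is a tree of size at most $\aleph_1$.

The tree ${\cal T}$ has no uncountable chain. Indeed, the union $A$ of the second coordinates of such a chain would be in $V$ by Claim 2. It would then belong to some $X_\xi$, and no node $(\nu,A \cap a_\nu)$ with $\nu>\xi$ is in ${\cal T}$.

By \cite{BMR}, the poset of finite approximations to a function $\sigma \colon {\cal T} \rightarrow \omega$ which is injective on chains is therefore c.c.c. This is our third step. Let $\sigma$ be generic and $V_1 = V[c][g][\sigma]$. Then ${\sf CH}$ holds in $V_1$. For limit $\nu<\omega_1$, let
$$E_\nu = \{ \xi<\nu \colon (\xi,t_{X_\nu} \cap a_\xi) \in {\cal T} \}.$$

\bigskip
{\bf Claim 3.} $E_\nu$ is cofinal in $\nu$.

\bigskip
{\sc Proof.} Write $t=t_{X_\nu}$, and suppose that $E_\nu$ misses $[\xi_0,\nu)$. For each $\xi$ in this interval, $t \cap a_\xi \in V$. So there is some $A_\xi \subset H$ in $\bigcup_{\eta<\xi} X_\eta$ with $A_\xi \cap a_\xi = t \cap a_\xi$.

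We show by induction that $A_\xi = A_{\xi_0}$. Given $\xi>\xi_0$, pick $\eta \in [\xi_0,\xi)$ with $A_\xi \in X_\eta$. Then $A_\xi$ and $A_\eta$ both belong to $X_\eta$, and they agree on $a_\eta$. By elementarity they are equal.

By continuity of the chain, $t = A_{\xi_0} \cap X_\nu$. This contradicts (\ref{new}). \hfill $\square$ (Claim 3)

\bigskip
We now work in $V_1$ and describe what is to be coded. Let $(x_\xi \colon \xi<\omega_1)$ enumerate the reals, and fix bijections $e_\xi \colon \omega \rightarrow X_\xi$. Let $d_\xi$ be a real which codes

\medskip
\noindent $\bullet$ \ the real $x_\xi$ and a wellordering of a subset of $\omega$ of type $\xi$,

\noindent $\bullet$ \ the relation $\{ (m,n) \colon e_\xi(m) \in e_\xi(n) \}$ and the number $e_\xi^{-1}(\lhd)$, and

\noindent $\bullet$ \ the maps $e_\xi^{-1} \circ e_\eta$ for $\eta<\xi$, indexed by means of the wellordering.

\medskip
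\noindent For limit $\nu$, the map $\xi \mapsto \sigma(\xi,t_{X_\nu} \cap a_\xi)$ is injective on $E_\nu$. Let $k_\nu$ be the real which canonically codes the following partial function from $\omega$ to the reals:
$$\sigma(\xi,t_{X_\nu} \cap a_\xi) \mapsto d_\xi \quad (\xi \in E_\nu).$$
The real $d_\xi$ determines $\xi$. By Claim 3, the real $k_\nu$ determines $\nu$. Identifying finite tuples of reals and subsets of $\omega$ with reals, we may thus define a partial function $F$ from reals to reals as follows.

\medskip
\noindent $\bullet$ \ $F(0,d_\xi) = d_{\xi+1}$.

\noindent $\bullet$ \ For $y \subset \omega$, $F(1,d_\xi,y)$ is the constant function with value $\sigma(\xi,e_\xi[y])+1$ if $(\xi,e_\xi[y]) \in {\cal T}$, and with value $0$ otherwise.

\noindent $\bullet$ \ $F(2,k_\nu) = d_\nu$ for limit $\nu$.

\medskip
The fourth step is almost disjoint coding (cf.~\cite{JS}). For a real $r$ and $n,m<\omega$, let $I(r,n,m) \subset \omega$ be the set of codes of the triples $(n,m,r \res k)$, $k<\omega$. These sets are pairwise almost disjoint. A condition is a pair $(s,f)$, where $s \in 2^{<\omega}$ and $f$ is a finite set of triples $(r,n,m)$ with $r \in {\rm dom}(F)$ and $F(r)(n) \not= m$. An extension of $(s,f)$ extends both components and adds no new $1$ at a place in $I(r,n,m)$, for $(r,n,m) \in f$. This poset is c.c.c., and it adds a set $a \subset \omega$ such that for all $r \in {\rm dom}(F)$,
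\begin{equation}\label{code}
F(r)(n)=m \ \Longleftrightarrow \ a \cap I(r,n,m) \mbox{ is infinite.}
\end{equation}
A condition $(s,f)$ is in the generic filter if and only if $s$ is an initial segment of the characteristic function of $a$ and $a \cap I(r,n,m) \subset {\rm dom}(s)$ for all $(r,n,m) \in f$.

This completes the definition of ${\mathbb P}$. It is ${\cal S}$-proper, being ${\mathbb C} * {\mathbb Q}$ followed by c.c.c.\ forcing. Suppose now that $\LR$ is absolute for ${\mathbb P}$, and let $L^*$ be the $\LR$ of $V_1[a]$.

\bigskip
{\bf Claim 4.} $(d_\xi \colon \xi<\omega_1) \in L^*$.

\bigskip
{\sc Proof.} We recover the sequence by a recursion in $L^*$ with parameters $a$ and $d_0$. By (\ref{code}), we can evaluate $F$ at any given point of its domain. This gives $d_{\xi+1}$ from $d_\xi$.

Let $\nu$ be a limit, and suppose that $(d_\xi \colon \xi<\nu)$ has been recovered. By forming a direct limit and collapsing it, we obtain $M_{X_\nu}$, $w_{X_\nu}$, and the maps $\pi_{X_\nu}^{-1} \circ e_\xi$ for $\xi<\nu$. Now $X_\nu \in {\cal S}$, so $M_{X_\nu}$, $w_{X_\nu}$, and the value of $\Phi$ at this pair in $V$ are all coded by one real of $V$. By absoluteness, $L^*$ computes the same value $\Phi(M_{X_\nu},w_{X_\nu})$.

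We thereby obtain the sets $y_\xi = e_\xi^{-1}[t_{X_\nu}]$ for $\xi<\nu$. The values $F(1,d_\xi,y_\xi)$ give us $E_\nu$ and the numbers $\sigma(\xi,t_{X_\nu} \cap a_\xi)$ for $\xi \in E_\nu$. So we know $k_\nu$, and hence $d_\nu = F(2,k_\nu)$. \hfill $\square$ (Claim 4)

\bigskip
By Claim 4, $(x_\xi \colon \xi<\omega_1) \in L^*$. The last forcing is c.c.c., so every real of $V_1[a]$ has a name which involves only countably many conditions. This name is coded by some $x_\xi$, and its value is computed from $x_\xi$ and $a$ by the above description of the generic filter. Hence $L^*$ contains a map from $\omega_1$ onto its reals. \hfill $\square$ (Lemma \ref{key})

\section{A conjecture.}

The following remains unproved here. For reasonable forcing it is the conjecture of \cite{K}.

\bigskip
{\bf Conjecture.} If $\LR$ is absolute for stationary preserving forcing, or for reasonable forcing, then ${\sf AD}$ holds in $\LR$, whether or not there is a Woodin cardinal.

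\bigskip
By Theorem \ref{ub} (a) and the sharper form of the theorem of Kechris and Woodin, it would be enough to derive from either hypothesis that every universally Baire set in $\LR$ is determined. Any such derivation has to use forcings which are not proper.

\end{document}
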